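\documentclass{lmcs}

\keywords{modal logic, finite model theory, safety for bisimulation, monadic second-order logic, modal $\mu$-calculus}

\usepackage{hyperref}
\usepackage{amssymb}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\pth}{\mathrm{path}}

\begin{document}

\title[Bisimulation Safety in the Finite]{How far does bisimulation safety transfer to the finite?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Van Benthem, ten Cate and Yang proved that, over finite structures, the first-order formulas that are safe for bisimulation are those defined by modal programs. We extend their theorem in two ways. Its conclusion holds for all Gaifman-local queries, and so for order-invariant and counting logics. For monadic second-order logic (MSO), the formulas safe in the finite are those given by the finitely additive formulas of the modal $\mu$-calculus, a decidable class. Hollenberg's classical description of the safe MSO formulas by regular programs fails in the finite, and we determine exactly which formulas it still covers. We then prove that no finite set of program operations can repair it, even over a single binary relation, and that the safe operations form a strict hierarchy by arity.
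\end{abstract}

\maketitle

\section{Introduction}

Bisimulation gives rise to two kinds of characterization theorems. \emph{Invariance} theorems concern properties of states. The bisimulation-invariant part of first-order logic is modal logic, and that of monadic second-order logic (MSO) is the modal $\mu$-calculus \cite{JW96}. Both statements remain true over finite structures, the first by Rosen \cite{Ros97} and the second by Colcombet, Doumane and Kuperberg \cite{CDK25}. \emph{Safety} theorems concern relations between states. Van Benthem \cite{vB98} showed that the first-order relations that respect bisimulation are those defined by modal programs. Hollenberg \cite{Hol98} showed that for MSO they are those defined by regular programs with $\mu$-calculus tests; see also \cite{FV18}. In each case, three operations generate all safe relations from atomic programs and tests.

Recently, van Benthem, ten Cate and Yang \cite{vBtCY26} carried the first-order safety theorem over to finite structures. Three of the four theorems thus transfer, and one might expect the same of the fourth. However, the relation ``$y$ is reachable from $x$ and lies on a cycle'' is safe in the finite, and no regular program defines it. We are not aware of an earlier safety theorem in the finite that goes beyond first-order logic.

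This paper makes the following contributions.
\begin{enumerate}
\item We strengthen the theorem of \cite{vBtCY26} by weakening its hypothesis from first-order definability to Gaifman locality (Theorem~\ref{thm:local}).
\item We give a safety theorem for full MSO in the finite: the safe formulas correspond to the \emph{finitely additive} formulas of the $\mu$-calculus (Theorem~\ref{thm:mso}). The proof combines van Benthem's reduction of safety to invariance with the theorem of \cite{CDK25}, and is short given that theorem.
\item We show that Hollenberg's theorem fails in the finite, and we identify the part that survives. Every safe MSO formula contains a largest regular program, and the two differ only on pairs that are connected through a cycle (Theorem~\ref{thm:path}).
\item As our main technical result, we show that the failure cannot be repaired. In the finite, the safe MSO formulas are not generated by any finite set of operations (Theorem~\ref{thm:nobasis}). They are not generated by the safe operations of any bounded arity either, MSO-definable or not (Theorem~\ref{thm:arity}).
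\end{enumerate}

The closest precedent for the last item is due to Bogaerts, ten Cate, McLean and Van den Bussche \cite{BtCMV24}, who showed that the function-preserving fragment of Tarski's relation algebra is not finitely generated. We follow their overall plan of finding, on a single structure, a family of relations that the given operations cannot leave. Our structures and our closure argument are different. The strictness of the variable hierarchy of the $\mu$-calculus \cite{BGL07} is a related result, which we do not use.

\section{The setting}\label{sec:setting}

We work with Kripke models $M=(W,(R_a)_{a\in A},V)$ over a finite non-empty set $A$ of modalities and a finite set of propositional variables. Reachability, in zero or more steps along any of the $R_a$, is denoted by $\to^*$. We write $R[x]$ for $\{y\mid (x,y)\in R\}$, $\Id$ for the identity relation, and $[n]$ for $\{1,\dots,n\}$.

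Formulas of the modal $\mu$-calculus are called \emph{$\mu$-formulas}. We use the following standard facts about them (cf.~\cite{FV18}). They are bisimulation-invariant and have a standard translation into MSO. Each is equivalent to a guarded one, and they can express simultaneous fixed points. Their evaluation games are parity games, so the winner has a positional winning strategy \cite{EJ91}. We also need:

\begin{thmC}[Finite Model Property \cite{Koz88}]\label{thm:fmp}
A $\mu$-formula that is valid over finite models is valid over all models.
\end{thmC}

\subsection{Safety and programs}

A \emph{query} $O$ assigns to each finite model $M$ a binary relation $O^M$ on its domain, in a way that respects isomorphisms. We identify a formula $\phi(x,y)$ or a program with the query it defines. A query is \emph{safe in the finite} if every bisimulation between finite models $M$ and $N$ also satisfies the back and forth clauses for $O^M$ and $O^N$.

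\emph{Modal programs} and \emph{$\mu$-programs} are generated, respectively, by the grammars
\[
\pi := p? \mid a \mid \pi;\pi \mid \pi\cup\pi \mid {\sim}\pi
\qquad\text{and}\qquad
\pi := \theta? \mid a \mid \pi;\pi \mid \pi\cup\pi \mid \pi^* ,
\]
where $p$ is a propositional variable, $a\in A$, and $\theta$ is a $\mu$-formula. The program ${\sim}\pi$ is the identity on the nodes that have no $\pi$-successor. The other constructs are read as in propositional dynamic logic. The empty relation, and the test $\theta?$ for any modal formula $\theta$, are definable by modal programs.

\begin{thmC}[{\cite[Section 3.1]{vBtCY26}}]\label{thm:source}
A first-order formula $\phi(x,y)$ is safe in the finite exactly when some modal program defines the same query.
\end{thmC}

\begin{thmC}[\cite{Hol98}]\label{thm:hollenberg}
Over arbitrary models, an MSO formula $\phi(x,y)$ is safe for bisimulation exactly when it is equivalent to a $\mu$-program.
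\end{thmC}

It is convenient to restate safety in terms of bounded morphisms.

\begin{lem}\label{lem:morphism}
A query $O$ is safe in the finite if and only if, for every bounded morphism $f:N\to M$ between finite models and every node $x$ of $N$,
\begin{equation}\label{eq:morphism}
O^M[f(x)]=f(O^N[x]).
\end{equation}
\end{lem}

\begin{proof}
The graph of $f$ is a bisimulation, and its back and forth clauses for $O$ are the two inclusions in \eqref{eq:morphism}. Conversely, a non-empty bisimulation $Z$ between $M$ and $M'$ is itself a finite model, with edges and valuation defined componentwise, and both projections are bounded morphisms. Let $(x,x')\in Z$ and $y\in O^M[x]$. By \eqref{eq:morphism} for the first projection, some pair $(y,y')$ lies in $O^Z[(x,x')]$. By \eqref{eq:morphism} for the second, $y'\in O^{M'}[x']$. The back clause is symmetric.
\end{proof}

In particular, if $O$ is safe in the finite, then $O^M[x]$ is unchanged when we pass to the submodel generated by $x$. It therefore contains only nodes reachable from $x$, and it is unaffected by disjoint unions.

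\subsection{Partial unravelings}

Let $x$ be a node of a finite model $M$ and let $\ell\ge 0$. The tree $T_\ell(M,x)$ consists of all sequences $(x,a_1,e_1,w_1,\dots,a_k,e_k,w_k)$ such that $k\le\ell$, each $e_i\in\{0,1\}$, and $x\xrightarrow{a_1}w_1\cdots\xrightarrow{a_k}w_k$ is a path in $M$. We call this path the \emph{underlying path} of the node. Edges and valuation are defined as usual, and the root is denoted by $\varepsilon$. The bits $e_i$ ensure that every child comes in two copies.

The finite model $U_\ell(M,x)$ is the disjoint union of $T_\ell(M,x)$ and $M$, in which each tree node of depth $\ell$ is given the outgoing edges, into $M$, of its last element. Sending each tree node to its last element, and fixing $M$, gives a bounded morphism $U_\ell(M,x)\to M$, which we call the \emph{projection}. A tree node counts as one of its own ancestors.

\section{The local setting}\label{sec:local}

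Let $\mathcal N_r^M(x,y)$ be the substructure of $M$ induced by the nodes at distance at most $r$ from $x$ or $y$ in the Gaifman graph, with $x$ and $y$ distinguished. A query $O$ is \emph{Gaifman-local} if there is an $r$ such that, in every finite model $M$, $\mathcal N^M_r(x,y)\cong\mathcal N^M_r(x',y')$ implies that $O^M(x,y)$ iff $O^M(x',y')$. First-order queries are Gaifman-local. So are the queries definable in order-invariant first-order logic \cite{GS00}, or in first-order logic with counting or other unary quantifiers \cite{HLN99}. The next result thus contains Theorem~\ref{thm:source}. Its proof adapts the locality method of Rosen \cite{Ros97} and Otto \cite{Ott04} from invariance to safety.

\begin{thm}\label{thm:local}
A query is Gaifman-local and safe in the finite if and only if it is defined by a modal program.
\end{thm}

\begin{proof}
Modal programs are safe and first-order definable. For the converse, let $O$ be safe in the finite and Gaifman-local with radius $r$, and put $\ell=3r+1$. Take a finite model $M$ and a node $x$, and write $U=U_\ell(M,x)$ and $T=T_\ell(M,x)$. For $j\le \ell$, the nodes of $U$ at distance at most $j$ from $\varepsilon$ are the tree nodes of depth at most $j$.

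\medskip\noindent\emph{Claim 1:} $O^U[\varepsilon]$ consists of the tree nodes $t$ of depth at most $2r+1$ such that $O^T(\varepsilon,t)$.

\medskip\noindent
Suppose $t$ is at distance more than $2r+1$ from $\varepsilon$. Then the balls of radius $r$ around $\varepsilon$ and $t$ are disjoint, and no edge joins them. In $U\uplus U$, the pair $(\varepsilon,t)$ therefore has the same neighbourhood type as $(\varepsilon,t')$, where $t'$ is the copy of $t$ in the other component. As $t'$ is not reachable from $\varepsilon$, neither pair is in $O$. If instead $t$ has depth at most $2r+1$, then $\mathcal N^U_r(\varepsilon,t)=\mathcal N^T_r(\varepsilon,t)$. Locality, applied in $U\uplus T$, gives $O^U(\varepsilon,t)$ iff $O^T(\varepsilon,t)$.

Let $t$ have underlying path $w_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}w_k$ with $k\le 2r+1$. The \emph{description} of $t$ is the program $\theta_0?;a_1;\theta_1?;\cdots;a_k;\theta_k?$, where $\theta_i$ is the modal formula that characterizes $(M,w_i)$ up to $\ell$-bisimilarity. There are finitely many descriptions.

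\medskip\noindent\emph{Claim 2:} Whether $O^T(\varepsilon,t)$ holds depends only on the description of $t$.

\medskip\noindent
Let $t'$, in $T'=T_\ell(M',x')$, have the same description. Relate the ancestors of $t$ to the ancestors of $t'$ of the same depth. Relate two other nodes if they have the same depth $j$ and their last elements are $(\ell-j)$-bisimilar. Since every child comes in two copies, a step that leaves one branch can be matched by a step that leaves the other. So this is a bisimulation between $T$ and $T'$. It relates $t$ and $t'$ only to each other, and the claim follows by safety.

\medskip
Call a description \emph{good} if $O^T(\varepsilon,t)$ holds for the nodes that it describes. By Lemma~\ref{lem:morphism}, $O^M[x]$ is the projection of $O^U[\varepsilon]$. By the two claims, $O$ is the union of the good descriptions.
\end{proof}

\section{The monadic second-order setting}\label{sec:mso}

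MSO can define reachability and is not local. In place of locality we use the following theorem.

\begin{thmC}[\cite{CDK25}]\label{thm:cdk}
An MSO formula $\psi(x)$ that is bisimulation-invariant over finite models is equivalent over finite models to a $\mu$-formula.\footnote{The case of several modalities reduces to that of one. Encode $M$ as a model $M'$ on $W\cup(A\times W)$, with edges $u\to(a,v)$ for $(u,v)\in R_a$ and $(a,v)\to v$, and with a fresh variable $e_a$ true at the nodes $(a,v)$. In $\psi$, replace $R_a(u,v)$ by ``there is a two-step path from $u$ to $v$ through an $e_a$-node''. The result is bisimulation-invariant in the finite, and it holds at $x\in W$ in $M'$ iff $\psi$ holds at $x$ in $M$. A $\mu$-formula on $M'$ translates back to $M$ using simultaneous fixed points with $|A|+1$ components.}
\end{thmC}

\subsection{Finite additivity}

Let $p$ be a propositional variable outside the signature. A $\mu$-formula $\chi$, which may contain $p$, defines a query $\widehat\chi$ by
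\[
\widehat\chi^{\,M}(x,y)\quad\text{iff}\quad M[p\mapsto\{y\}],x\models\chi .
\]
This query is defined in MSO by the standard translation of $\chi$, with each atom $P(z)$ replaced by $z=y$. We call $\chi$ \emph{finitely additive} if, for fresh variables $q_1$ and $q_2$,
\[
\models\neg\chi[p/\bot]
\qquad\text{and}\qquad
\models\chi[p/q_1\lor q_2]\leftrightarrow(\chi[p/q_1]\lor\chi[p/q_2]).
\]
These are the two validities that \cite[Section 2.3]{vBtCY26} uses for basic modal formulas.

\begin{thm}\label{thm:mso}
For every MSO formula $\phi(x,y)$, the following are equivalent:
\begin{enumerate}
\item $\phi$ is safe in the finite,
\item $\phi$ defines the query $\widehat\chi$ for some finitely additive $\mu$-formula $\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
From 1 to 2: Following \cite{vB98}, let $\psi(x):=\exists y(\phi(x,y)\land P(y))$. As $\phi$ is safe in the finite, $\psi$ is bisimulation-invariant over finite models. By Theorem~\ref{thm:cdk}, it is equivalent over finite models to a $\mu$-formula $\chi$. Taking singletons for $P$ shows that $\phi$ defines $\widehat\chi$. By the form of $\psi$, the two required formulas are valid over finite models, and by Theorem~\ref{thm:fmp} they are valid.

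From 2 to 1: By induction on $|X|$, for every finite model $N$ and set $X$ of nodes, $N[p\mapsto X],x\models\chi$ iff $X$ meets $\widehat\chi^{\,N}[x]$. Let $f:N\to M$ be a bounded morphism between finite models. By bisimulation invariance, $y\in\widehat\chi^{\,M}[f(x)]$ iff $N[p\mapsto f^{-1}(y)],x\models\chi$. This holds iff $f^{-1}(y)$ meets $\widehat\chi^{\,N}[x]$. Now apply Lemma~\ref{lem:morphism}.
\end{proof}

For basic modal formulas, finite additivity implies distribution over arbitrary unions \cite{vBtCY26}, and this is the step that leads to modal programs. For $\mu$-formulas the implication is false. The formula
\[
\nu X.\,\mu Y.\,\Diamond((p\land X)\lor Y)
\]
says that some path visits $p$ infinitely often. It is finitely additive, but on $(\mathbb N,\mathsf{Suc})$ it holds only when $p$ denotes an infinite set. Its query is
\[
\mathrm{Cyc}(x,y):\quad x\to^* y\text{ and $y$ lies on a cycle.}
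\]
The related property of states ``some reachable node lies on a cycle'' appears in \cite{CDK25} as an example of invariance that holds only in the finite.

\subsection{Return queries}

The query $\mathrm{Cyc}$ belongs to a large family. Write $\Pre(y)=\{z\mid z\to^*y\}$. For a $\mu$-formula $\theta$ that is positive in a fresh variable $q$, define
\[
\Ret_\theta^M(x,y)\quad\text{iff}\quad x\to^*y\ \text{ and }\ M[q\mapsto\Pre(y)],y\models\theta .
\]
Thus $q$ marks the nodes from which one can return to $y$. For $\theta=\Diamond q$ we obtain $\mathrm{Cyc}$. For $\theta=\nu X.(q\land\Box X)$ we obtain the query that leads to the terminal strongly connected components.

\begin{prop}\label{prop:ret}
Each $\Ret_\theta$ is MSO-definable and safe in the finite.
\end{prop}

\begin{proof}
Definability is clear. We verify \eqref{eq:morphism} for a bounded morphism $f:N\to M$ between finite models. Suppose $\Ret^N_\theta(x,y')$. We have $f(x)\to^*f(y')$ and $\Pre(y')\subseteq f^{-1}(\Pre(f(y')))$. Since $\theta$ is monotone in $q$ and bisimulation-invariant, $\Ret^M_\theta(f(x),f(y'))$.

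Conversely, suppose $\Ret^M_\theta(f(x),y)$. The set $Y=\{y'\in f^{-1}(y)\mid x\to^*y'\}$ is non-empty and finite. We can therefore choose $y'\in Y$ such that every member of $Y$ reachable from $y'$ reaches $y'$ in turn. Let $z$ be reachable from $y'$. If $f(z)\to^*y$, then $z$ reaches a member of $Y$, and so $z\to^*y'$. If $z\to^*y'$, then $f(z)\to^*y$. Hence $\Pre(y')$ and $f^{-1}(\Pre(y))$ agree on the submodel generated by $y'$. By bisimulation invariance, $\Ret^N_\theta(x,y')$.
\end{proof}

\subsection{What remains of Hollenberg's theorem}

Let $w$ be a path $w_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}w_k$ in $M$. The model $M[w]$ extends $M$ by fresh nodes $w_0',\dots,w_k'$. Each $w_i'$ receives the valuation and the outgoing edges of $w_i$, and we add the edges $w'_{i-1}\xrightarrow{a_i}w'_i$. The map $M[w]\to M$ that sends $w_i'$ to $w_i$ and fixes $M$ is a bounded morphism. For a query $O$, define
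\[
O_\pth^M(x,y)\quad\text{iff}\quad O^{M[w]}(w_0',w_k')\text{ for some path $w$ from $x$ to $y$ in $M$.}
\]

\begin{thm}\label{thm:path}
Let $O$ be MSO-definable and safe in the finite.
\begin{enumerate}
\item $O_\pth$ is defined by a $\mu$-program.
\item $O_\pth\subseteq O$, and every $\mu$-program contained in $O$ is contained in $O_\pth$.
\item If there are only finitely many paths from $x$ to $y$ in $M$, then $O^M(x,y)$ iff $O^M_\pth(x,y)$.
\end{enumerate}
In particular, $O$ is defined by a $\mu$-program if and only if $O=O_\pth$.
\end{thm}

\begin{proof}
(1) By Theorem~\ref{thm:mso}, $O=\widehat\chi$, and we may take $\chi$ to be guarded. Let $\Phi$ be its Fischer--Ladner closure, a finite set. The \emph{type} of a node is the set of formulas of $\Phi$ that hold there. By guardedness, the type of a node is determined by its valuation together with the sets of types of its $a$-successors, for $a\in A$. Call these data, computed in $M[p\mapsto\emptyset]$, the \emph{profile} $c(v)$ of the node $v$. There are finitely many profiles, and each profile $c$ is defined by a $p$-free $\mu$-formula $\theta_c$.

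In $M[w][p\mapsto\{w'_k\}]$, the nodes of $M$ have the same types as in $M[p\mapsto\emptyset]$. So the type of $w_k'$ is a function of $c(w_k)$, and the type of $w'_{i-1}$ is a function of $c(w_{i-1})$, $a_i$ and the type of $w'_i$. These functions do not depend on $M$. Hence a finite automaton reading the word $c(w_0)\,a_1\,c(w_1)\cdots a_k\,c(w_k)$ from right to left decides whether $\chi$ holds at $w_0'$. Take a regular expression for the accepted words of this shape, and replace each $c$ by $\theta_c?$. The resulting $\mu$-program defines $O_\pth$.

(2) The inclusion follows from Lemma~\ref{lem:morphism}. Let $\pi\subseteq O$ be a $\mu$-program, and suppose $\pi^M(x,y)$. This is witnessed by a path $w$ from $x$ to $y$ along which certain tests succeed. As $w_i'$ is bisimilar to $w_i$, the same tests succeed along the fresh path in $M[w]$. So $(w_0',w_k')$ lies in $\pi^{M[w]}$, and hence in $O^{M[w]}$.

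(3) Suppose $O^M(x,y)$. Let $\ell$ exceed the length of every path from $x$ to $y$, and let $U=U_\ell(M,x)$. By Lemma~\ref{lem:morphism}, $O^U(\varepsilon,t)$ for some $t$ that projects to $y$. Since $t$ is reachable from $\varepsilon$, it is a tree node by the choice of $\ell$. Let $w$ be its underlying path. Send the ancestor of $t$ at depth $i$ to $w_i'$, and every other node to its projection. Because children come in two copies, this is a bounded morphism $U\to M[w]$. Hence $O^{M[w]}(w_0',w_k')$.
\end{proof}

\begin{cor}\label{cor:fails}
Theorem~\ref{thm:hollenberg} fails in the finite: $\mathrm{Cyc}$ is safe in the finite, but no $\mu$-program defines it.
\end{cor}

\begin{proof}
No fresh node of $M[w]$ lies on a cycle. So $\mathrm{Cyc}_\pth$ is always empty, while $\mathrm{Cyc}$ is not.
\end{proof}

\subsection{Where we stand}

Modal programs are complete for all local logics. Regular programs fail to be complete already for first-order logic with transitive closure, in which $\mathrm{Cyc}$ is definable. One could still hope to recover a theorem of the classical form by adding a few operations, such as $\mathrm{Cyc}$, to the grammar of $\mu$-programs. The next section rules this out.

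\section{No finite basis in the finite}\label{sec:basis}

A \emph{$k$-ary operation} is a query on frames $(W,R_1,\dots,R_k)$. Given a set $\mathcal O$ of operations, the \emph{$\mathcal O$-terms} are built from atomic programs and tests by applying members of $\mathcal O$. We admit as a test any bisimulation-invariant property of finite pointed models. Every $\mu$-program is thus a $\{\,;\,,\cup,{}^*\}$-term.

\begin{thm}\label{thm:nobasis}
Let $\mathcal O$ be a finite set of MSO-definable operations that are safe in the finite. There is an MSO formula $\phi(x,y)$ over a single binary relation that is safe in the finite and is not equivalent in the finite to any $\mathcal O$-term.
\end{thm}

\begin{thm}\label{thm:arity}
Let $n\ge2$, and let $\mathcal O$ be the set of all operations of arity less than $n$ that are safe in the finite. There is an MSO-definable $n$-ary operation that is safe in the finite and is not equivalent in the finite to any $\mathcal O$-term.
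\end{thm}

The two theorems have a common proof in three steps. We first show that a safe operation cannot detect certain edges. We then use this to show that a term cannot carry a distinction between two kinds of nodes across many levels of a layered frame. Finally, we give return queries that can.

\subsection{Deleting edges}

For a node $v$ of a frame $(W,R_1,\dots,R_k)$, let $\out(v)=\{(l,w)\mid (v,w)\in R_l\}$. An operation has \emph{width at most $m$} if it equals $\widehat\chi$ for a $\mu$-formula $\chi$ in negation normal form with at most $m$ occurrences of modal operators. By Theorem~\ref{thm:mso}, every MSO-definable operation that is safe in the finite has finite width.

\begin{lem}\label{lem:delete}
Let $O$ be an operation that is safe in the finite. In a finite frame $N$, let $K$ be a set of nodes, and let $u,s,y\notin K$ with $s\ne u$ and $s\neq y$. Suppose that $u$ has $l$-edges to $s$ and to all nodes of $K$, and that one of the following holds:
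\begin{enumerate}
\item $O$ has width at most $m$, and for every $E\subseteq\out(s)$ with $|E|\le m$ there is a $z\in K$ with $E\subseteq\out(z)\subseteq\out(s)$;
\item there is a $z\in K$ with $\out(z)=\out(s)$.
\end{enumerate}
Let $N'$ be $N$ without the $l$-edge from $u$ to $s$. Then $O^N(x,y)$ iff $O^{N'}(x,y)$, for all $x$.
\end{lem}

\begin{proof}
In case (2), $\Id\cup\{(s,z)\}$ is a bisimulation between $N$ and $N'$. In both directions it relates $y$ only to itself, so safety gives the result.

In case (1), let $O=\widehat\chi$, where $\chi$ has at most $m$ modal operators, and let $p$ denote $\{y\}$ throughout. Consider the player who wins the evaluation game for $\chi$ at $x$ in $N$, and fix a positional winning strategy $\sigma$ for that player. At the positions with node $s$, the strategy selects a set $E$ of at most $m$ edges. Choose $z\in K$ with $E\subseteq\out(z)\subseteq\out(s)$. Let $N''$ extend $N'$ by a fresh node $z'$ with $\out(z')=\out(z)$ and by an $l$-edge from $u$ to $z'$.

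Let $f:N''\to N$ send $z'$ to $s$ and fix all other nodes. It maps edges to edges, and it preserves the truth value of $p$ because $s\ne y$. Every move that $\sigma$ prescribes at $f(v)$ can be lifted to a move at $v$. Indeed, the deleted edge lifts to the edge from $u$ to $z'$, and the edges in $E$ are available at $z'$. If our player follows the lifted strategy in $N''$, then each play is mapped by $f$ to a play of $\sigma$ with the same sequence of subformulas. So the same player wins in $N''$.

Finally, the map $N''\to N'$ that sends $z'$ to $z$ and fixes all other nodes is a bounded morphism, since $u$ has an $l$-edge to $z$ and $z\ne y$. So $\chi$ has the same truth value at $x$ in $N$, $N''$ and $N'$.
\end{proof}

\subsection{Tame relations}

Fix numbers $1\le m<n$ and $D\ge1$. A \emph{layering} of a finite set $W$ consists of pairwise disjoint subsets $L_1,\dots,L_D$, called \emph{levels}, and a set $J(v)\subseteq[n]$ of \emph{ports} for each node $v$ on a level. Each level is a disjoint union
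\[
L_i=K_i\cup\{s^i_1,\dots,s^i_n\}
\]
of \emph{plain} and \emph{special} nodes. The set $K_i$ of plain nodes consists of exactly two nodes with port set $J$ for each $J\subseteq[n]$ with $|J|\le m$. The special nodes need not be distinct, and the layering is \emph{narrow} if $s^i_1=\dots=s^i_n$ for every $i$.

\begin{defi}
Let $1\le d\le D$. A relation $R$ on $W$ is \emph{$d$-tame} if:
\begin{enumerate}
\item[(T0)] either $R$ is empty or every node has an $R$-successor;
\item[(T1)] for each $i<d$ there are $B\subseteq W$ and $C\subseteq[n]$ such that, for all $v\in L_i$,
\[ R[v]=B\cup\{s^{i+1}_j\mid j\in J(v)\cap C\};\]
\item[(T2)] for each $i\le d$ and $u\in W$, if $R[u]$ contains a special node of $L_i$, then $K_i\subseteq R[u]$.
\end{enumerate}
\end{defi}

Intuitively, the nodes of a level differ only in their ports, and a special node is never reached without the plain nodes beside it. The key lemma says that each application of an operation costs two levels of tameness.

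\begin{lem}\label{lem:tame}
Let $1\le d\le D-2$, let $R_1,\dots,R_k$ be $(d+2)$-tame, and let $N=(W,R_1,\dots,R_k)$. Let $O$ be a $k$-ary operation that is safe in the finite. Suppose that
\begin{enumerate}
\item $O$ has width at most $m$, or
\item $k\le m$ and the layering is narrow.
\end{enumerate}
Then $O^N$ equals $S$ or $S\cup\Id$ for some $d$-tame relation $S$.
\end{lem}

\begin{proof}
We begin by recording the form in which Lemma~\ref{lem:delete} will be used.

\medskip\noindent\emph{Claim:} Let $i\le d$. Consider a finite frame whose domain includes $W$, and in which the nodes of $K_{i+1}$ have the same outgoing edges as in $N$. Let $s\notin K_{i+1}$ have the outgoing edges that some special node of $L_{i+1}$ has in $N$. Let $u\notin K_{i+1}\cup\{s\}$ have $l$-edges to $s$ and to all of $K_{i+1}$. Then deleting the $l$-edge from $u$ to $s$ does not affect $O(x,y)$, for any $x$ and any $y\ne s$.

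\medskip\noindent
By (T1) at level $i+1$, there are sets $E_0,E_1,\dots,E_n$ such that, in $N$,
\[
\out(v)=E_0\cup\bigcup_{j\in J(v)}E_j\qquad\text{for all }v\in L_{i+1},
\]
and such that for $j\geq 1$ all edges in $E_j$ have target $s_j^{i+2}$. Let $s^\circ$ be the special node whose outgoing edges $s$ has. Any set $E$ of at most $m$ edges of $s^\circ$ lies in $E_0\cup\bigcup_{j\in J}E_j$ for some $J\subseteq J(s^\circ)$ with $|J|\le m$. One of the two plain nodes of $L_{i+1}$ with port set $J$ differs from $y$. Call it $z$; then $E\subseteq\out(z)\subseteq\out(s)$. In case (1), this is condition (1) of Lemma~\ref{lem:delete} for $K=K_{i+1}\setminus\{y\}$. In case (2), the edges in $\out(s)\setminus E_0$ have a common target, so there are at most $k\le m$ of them. Taking these for $E$ gives $\out(z)=\out(s)$, which is condition (2). This proves the claim.

\medskip\noindent\emph{Definition of $S$, and (T0).}
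For $v\in W$, let $N_v$ extend $N$ by a fresh node $\rho$ with $\out(\rho)=\out(v)$, and put
\[ S[v]=O^{N_v}[\rho]\cap W .\]
Sending $\rho$ to $v$ gives a bounded morphism $N_v\to N$. By Lemma~\ref{lem:morphism}, $O^N[v]$ is $S[v]\cup\{v\}$ if $\rho\in O^{N_v}[\rho]$, and it is $S[v]$ otherwise. Since each $R_l$ satisfies (T0), $\{(\rho,\rho)\}\cup(W\times W)$ is a bisimulation between $N_v$ and $N_{v'}$ for all $v,v'\in W$. By safety, whether $\rho\in O^{N_v}[\rho]$ does not depend on $v$, and neither does whether $S[v]$ is empty. Hence $O^N$ is $S$ or $S\cup\Id$, and $S$ satisfies (T0).

\medskip\noindent\emph{(T1).}
Let $i<d$, and let $B_l,C_l$ witness (T1) for $R_l$ at level $i$. If $C_l$ contains some $j$, then $K_{i+1}\subseteq B_l$. To see this, apply (T2) to a plain node of $L_i$ with port set $\{j\}$.

For $J\subseteq[n]$, let $N_J$ extend $N$ by distinct fresh nodes $\rho,t_1,\dots,t_n$. We set $\out(t_j)=\out(s_j^{i+1})$, and we let the $l$-successors of $\rho$ be $B_l\cup\{t_j\mid j\in J\cap C_l\}$. Let $v\in L_i$ and $J=J(v)$. Sending each $t_j$ to $s_j^{i+1}$ gives a bounded morphism $N_J\to N_v$, so
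\[
S[v]=\big(O^{N_J}[\rho]\cap W\big)\cup\{s_j^{i+1}\mid t_j\in O^{N_J}[\rho]\}.
\]
The Claim applies to each edge from $\rho$ to a node $t_j$, and it continues to apply as these edges are deleted one by one. For $y\in W$ we may delete all of them, and for $y=t_j$ all those with a different target. Hence
\[
O^{N_J}[\rho]\cap W=O^{N_\emptyset}[\rho]\cap W,
\qquad
t_j\in O^{N_J}[\rho]\ \text{ iff }\ t_j\in O^{N_{J\cap\{j\}}}[\rho].
\]
Moreover, $t_j\notin O^{N_\emptyset}[\rho]$, since $t_j$ is unreachable from $\rho$ in $N_\emptyset$. So (T1) holds for $S$ with
$B=O^{N_\emptyset}[\rho]\cap W$ and $C=\{j\mid t_j\in O^{N_{\{j\}}}[\rho]\}$.

\medskip\noindent\emph{(T2).}
Let $i\le d$, let $s\in S[u]$ be a special node of $L_i$, and let $z\in K_i$. Obtain $N^*$ from $N_u$ by deleting all edges from $L_i$ to special nodes of $L_{i+1}$. By (T2) at level $i+1$, the Claim applies to each deletion. As $s,z\notin L_{i+1}$, the frames $N_u$ and $N^*$ agree on $O(\rho,s)$ and on $O(\rho,z)$.

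In $N^*$ we have $\out(s)=\out(z)$, by (T1) at level $i$. Also, every node with an $l$-edge to $s$ has an $l$-edge to $z$, by (T2) at level $i$. It follows that
\[
\{(w,w)\mid w\ne s\}\cup\{(s,z),(z,s)\}
\]
is a bisimulation from $N^*$ to itself: on either side, a step to $s$ is answered by a step to $z$, and any other step is copied. It relates $\rho$ to $\rho$, and it relates $s$ only to $z$. Since $O^{N^*}(\rho,s)$, safety gives $O^{N^*}(\rho,z)$. Thus $z\in S[u]$.
\end{proof}

To iterate the lemma we must absorb the identity relation. A \emph{variant} of $O$ is the operation obtained by adding $\Id$ to a fixed subset of the arguments before applying $O$. An operation has finitely many variants. They have the same arity as $O$, and they inherit safety in the finite and MSO-definability.

\begin{lem}\label{lem:terms}
Let $F$ be a finite frame with a layering, in which every $R_a$ is $D$-tame and non-empty. Let $\mathcal O$ be a set of operations that are safe in the finite, all of whose variants satisfy condition (1) or (2) of Lemma~\ref{lem:tame}. Let $\tau$ be an $\mathcal O$-term of depth $h$, where $2h<D$, and let $o$ be a node outside the levels. If $\tau^F(o,s^1_1)$, then $\tau^F(o,z)$ for all $z\in K_1$.
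\end{lem}

\begin{proof}
Every node has an $a$-successor for every $a$, so all nodes of $F$ are bisimilar. Hence each test denotes $\emptyset$ or $\Id$, and $\emptyset$ is $D$-tame. By induction, each subterm of depth $h'$ denotes $S$ or $S\cup\Id$ for some $(D-2h')$-tame relation $S$. For the inductive step, note that $d$-tameness implies $d'$-tameness for $d'\le d$, and apply Lemma~\ref{lem:tame} to the tame parts of the arguments and the matching variant. The conclusion follows from (T2) at level $1$, since $o\ne s^1_1$.
\end{proof}

\subsection{The separating queries}

We treat arity first, as its frame is the simpler one.

\begin{proof}[Proof of Theorem~\ref{thm:arity}]
Take modalities $a_1,\dots,a_n$ and let
\[
\theta=\nu Y.\Big(q\land\bigwedge_{j\in[n]}\langle a_j\rangle Y\Big).
\]
By Proposition~\ref{prop:ret}, $\Ret_\theta$ is MSO-definable and safe in the finite. Let $\tau$ be an $\mathcal O$-term of depth $h$, and put $m=n-1$ and $D=2h+1$. The frame $F$ consists of a node $o$, a sink $b$, and the levels of a narrow layering whose special nodes $s^1,\dots,s^D$ have port set $[n]$. For each $j\in[n]$, there are $a_j$-edges
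\begin{itemize}
\item from $o$ to every node of $L_1$;
\item for $i<D$, from each $v\in L_i$ to every node of $K_{i+1}$, and to $s^{i+1}$ if $j\in J(v)$;
\item from $s^D$ to $o$;
\item from every node, including $b$, to $b$.
\end{itemize}
Each $R_{a_j}$ is $D$-tame, with $B=K_{i+1}\cup\{b\}$ and $C=\{j\}$ in (T1).

If $q$ denotes $\Pre(s^1)$, then $\{o,s^1,\dots,s^D\}$ is a post-fixed point of the body of $\theta$. So $\Ret_\theta^F(o,s^1)$. Now let $z\in K_1$, and let $q$ denote $\Pre(z)$. Then $\theta$ fails at $b$, and hence on $K_D$. A plain node of $L_i$, for $i<D$, lacks some port $j$, so all its $a_j$-successors lie in $K_{i+1}\cup\{b\}$. By downward induction, $\theta$ fails at every plain node. So $\Ret_\theta^F(o,z)$ does not hold. By Lemma~\ref{lem:terms}, $\tau^F\ne\Ret^F_\theta$.
\end{proof}

With a single relation, ports can no longer be told apart by edge labels. We therefore use $n$ distinct special nodes on each level, and identify them by a recursion that starts at the last level.

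\begin{proof}[Proof of Theorem~\ref{thm:nobasis}]
Choose $m\ge1$ such that all variants of members of $\mathcal O$ have width at most $m$, and put $n=m+2$. For $j\in[n]$, let $\gamma_j=\Diamond(\Box q\land\Diamond^j\Box q)$. Let $\theta$ be a $\mu$-formula for the component $Y_1$ of the least solution of the system
\[
Y_j=\gamma_j\lor\bigwedge_{j'\ne j}\Diamond Y_{j'}\qquad(j\in[n]).
\]
It is positive in $q$, so $\Ret_\theta$ is MSO-definable and safe in the finite.

Let $\tau$ be an $\mathcal O$-term of depth $h$, and put $D=\max(n,2h+1)$. The frame $F=(W,R)$ contains the levels of a layering in which the special nodes are distinct and $J(s^i_j)=[n]\setminus\{j\}$. It also contains a node $o$, a sink $b$, and nodes $c_j^0,\dots,c_j^j$ for each $j\in[n]$. We call the nodes $c_j^0$ and $c_j^j$ \emph{gates}. There are edges
\begin{itemize}
\item from $o$ to $s^1_1$ and to every node of $K_1$;
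\item for $i<D$, from each $v\in L_i$ to every node of $K_{i+1}$, and to $s_j^{i+1}$ for $j\in J(v)$;
\item along the chain $s_j^D\to c_j^0\to c_j^1\to\dots\to c_j^j\to o$, for each $j\in[n]$;
\item from every node that is not a gate, including $b$, to $b$.
\end{itemize}
The relation $R$ is $D$-tame, with $B=K_{i+1}\cup\{b\}$ and $C=[n]$ in (T1).

Let $y\in K_1\cup\{s^1_1\}$, and let $q$ denote $\Pre(y)$. This set contains $o$ and all chain nodes, but not $b$. Hence $\Box q$ holds exactly at the gates. A path from $o$ to a gate has length at least $D+1>n$. So the only path of length $j\in[n]$ between two gates runs from $c_j^0$ to $c_j^j$, and $\gamma_j$ holds exactly at $s_j^D$.

We claim that the least solution is $Y_j=\{s_j^1,\dots,s_j^D\}$. By downward induction on the level, every solution includes these sets. Conversely, interpret the $Y_j$ by these sets, and suppose a node satisfies $\bigwedge_{j'\ne j}\Diamond Y_{j'}$. It then has $n-1=m+1$ special successors, one for each index $j'\ne j$. Plain nodes and $o$ have at most $m$ special successors, and $s^i_{j'}$ has none of index $j'$. So the node is some $s^i_j$. The sets therefore form a solution, which proves the claim.

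It follows that $\Ret^F_\theta(o,s^1_1)$ holds, while $\Ret^F_\theta(o,z)$ fails for all $z\in K_1$. By Lemma~\ref{lem:terms}, $\tau^F\ne\Ret^F_\theta$.
\end{proof}

\begin{rem}
The queries $\Ret_\theta$ are definable in first-order logic with monadic least fixed points (with first-order parameters). Consequently, no logic between this one and MSO has a finitely generated safe fragment in the finite.
\end{rem}

\section{Computational aspects}

Safety in the finite is undecidable, already for first-order formulas. The reduction is similar to those in \cite[Section 4]{vBtCY26}. For a sentence $\alpha$ and a fresh unary predicate $Q$, consider the formula $x=y\land\neg Qx\land\exists z\,Qz\land\alpha^Q$, where $\alpha^Q$ is $\alpha$ relativized to $Q$. If $\alpha$ has no finite model, this formula defines the empty query. Otherwise its query is affected by disjoint unions, and so is not safe. Trakhtenbrot's theorem now applies. By contrast, the syntax provided by Theorem~\ref{thm:mso} is decidable.

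\begin{prop}
Deciding whether a $\mu$-formula is finitely additive is \textsc{ExpTime}-complete. Given a finitely additive $\chi$, it is decidable whether $\widehat\chi$ is defined by a $\mu$-program.
\end{prop}

\begin{proof}
Finite additivity consists of two validities, and a $p$-free formula is finitely additive iff it is unsatisfiable. The first statement thus follows from the \textsc{ExpTime}-completeness of the $\mu$-calculus \cite{EJ99}. For the second, the proof of Theorem~\ref{thm:path} computes a $\mu$-program $\pi$ for $\widehat\chi_\pth$. Both $\chi$ and the $\mu$-formula $\langle\pi\rangle p$ are finitely additive. So $\widehat\chi=\widehat\chi_\pth$ iff these two formulas are equivalent over finite models, which by Theorem~\ref{thm:fmp} is again a validity.
\end{proof}

The translation in Theorem~\ref{thm:cdk} is effective, as shown in the extended version of \cite{CDK25}. Hence $\chi$ can be computed from any MSO formula that is safe in the finite.

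\section{Conclusion}

We have followed the safety theorem in the finite from first-order logic up to MSO. Modal programs remain complete for all local queries. For MSO, safety corresponds to finite additivity in the $\mu$-calculus, and regular programs capture precisely the part that is witnessed along a single unraveled path. Invariance and safety thus part ways over finite structures: the Janin--Walukiewicz theorem transfers unchanged, while Hollenberg's theorem fails, as does every extension of it by finitely many safe MSO-definable operations.

Theorem~\ref{thm:mso} describes the safe formulas by a decidable condition on $\mu$-formulas and does not give a grammar. By Theorem~\ref{thm:arity}, any grammar of operations for them must contain operations of unbounded arity. We do not know whether there is a natural one. A candidate is to close the $\mu$-programs under return queries and under existential bisimulation quantification over propositional variables.

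\begin{thebibliography}{BtCMV24}

\bibitem[vB98]{vB98}
J.~van Benthem.
Program constructions that are safe for bisimulation.
\emph{Studia Logica}, 60(2):311--330, 1998.

\bibitem[vBtCY26]{vBtCY26}
J.~van Benthem, B.~ten Cate, and X.~Yang.
When do modal definability and preservation theorems transfer to the finite?
arXiv:2603.12171, 2026.

\bibitem[BGL07]{BGL07}
D.~Berwanger, E.~Gr\"adel, and G.~Lenzi.
The variable hierarchy of the $\mu$-calculus is strict.
\emph{Theory of Computing Systems}, 40(4):437--466, 2007.

\bibitem[BtCMV24]{BtCMV24}
B.~Bogaerts, B.~ten Cate, B.~McLean, and J.~Van den Bussche.
Preservation theorems for Tarski's relation algebra.
\emph{Logical Methods in Computer Science}, 20(3:20), 2024.

\bibitem[CDK25]{CDK25}
T.~Colcombet, A.~Doumane, and D.~Kuperberg.
Tree algebras and bisimulation-invariant MSO on finite graphs.
In \emph{ICALP 2025}, LIPIcs 334, article 152, 2025. Extended version: arXiv:2407.12677.

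\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pages 368--377, 1991.

\bibitem[EJ99]{EJ99}
E.~A. Emerson and C.~S. Jutla.
The complexity of tree automata and logics of programs.
\emph{SIAM Journal on Computing}, 29(1):132--158, 1999.

\bibitem[FV18]{FV18}
G.~Fontaine and Y.~Venema.
Some model theory for the modal $\mu$-calculus: syntactic characterisations of semantic properties.
\emph{Logical Methods in Computer Science}, 14(1:14), 2018.

\bibitem[GS00]{GS00}
M.~Grohe and T.~Schwentick.
Locality of order-invariant first-order formulas.
\emph{ACM Transactions on Computational Logic}, 1(1):112--130, 2000.

\bibitem[HLN99]{HLN99}
L.~Hella, L.~Libkin, and J.~Nurmonen.
Notions of locality and their logical characterizations over finite models.
\emph{Journal of Symbolic Logic}, 64(4):1751--1773, 1999.

\bibitem[Hol98]{Hol98}
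M.~Hollenberg.
\emph{Logic and Bisimulation}.
PhD thesis, Utrecht University, 1998.

\bibitem[JW96]{JW96}
D.~Janin and I.~Walukiewicz.
On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic.
In \emph{CONCUR 1996}, LNCS 1119, pages 263--277, 1996.

\bibitem[Koz88]{Koz88}
D.~Kozen.
A finite model theorem for the propositional $\mu$-calculus.
\emph{Studia Logica}, 47(3):233--241, 1988.

\bibitem[Ott04]{Ott04}
M.~Otto.
Modal and guarded characterisation theorems over finite transition systems.
\emph{Annals of Pure and Applied Logic}, 130:173--205, 2004.

\bibitem[Ros97]{Ros97}
E.~Rosen.
Modal logic over finite structures.
\emph{Journal of Logic, Language and Information}, 6:427--439, 1997.

\end{thebibliography}

\end{document}
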